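# Thermal rounding of the depinning transition in a washboard potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature velocity of an infinite elastic interface driven across a sinusoidal potential, for forces close to the depinning threshold. The model is the overdamped sine-Gordon lattice on $\mathbb Z^d$. At the threshold, the velocity is asymptotic to a constant times $(T\log\frac1T)^{2/5}$ for $d=1$, $(T\log\frac1T)^{1/2}$ for $d=2$, and $T^{1/2}$ for $d\ge3$. This proves the existence of the logarithmic corrections predicted by Kolton and Jagla, corrects their exponent for $d=1$, and shows that they disappear above two dimensions. We also obtain the scaling function throughout the critical window. It is explicit for $d\ge3$, and is given by a control problem for $d\le2$.

*MSC.* 60K35 (primary), 60H10, 60F10, 82C31 (secondary).

## 1. Introduction

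At zero temperature, an elastic interface pulled through a pinning landscape stays at rest until the force $f$ reaches a threshold $f_c$. Beyond it, the interface moves with velocity $v\simeq(f-f_c)^\beta$. A positive temperature $T$ smooths this transition. Fisher's description of depinning as a critical phenomenon [Fi] leads to the scaling hypothesis
$$v\simeq T^{\psi}\,\mathcal G\big((f-f_c)/T^{\psi/\beta}\big).\tag{1.1}$$
Deciding whether (1.1) holds, and finding $\psi$, is the problem of *thermal rounding*.

For a single particle in a periodic potential, (1.1) holds with $\psi=1/3$. Sharp results on the passage times at the threshold are given in [GM].

For extended systems the question has remained controversial. Middleton [Mi] argued that $\psi$ depends on the shape of the pinning wells. Simulations of a string in a random medium gave $\psi\approx0.15$ [BKG], while Purrello et al. [PIKJ] found that no value of $\psi$ fits their data without logarithmic corrections.

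Kolton and Jagla [KJ] proposed to settle the matter first in the simplest extended model, an interface in a washboard potential. On the lattice, it reads
$$du_t(x)=\big[\Delta u_t(x)+f-\cos u_t(x)\big]dt+\sqrt{2T}\,dW_t(x),\qquad x\in\mathbb Z^d.\tag{1.2}$$
Here $f_c=1$ and $\beta=1/2$. The same equation describes dislocations, crystal growth and long Josephson junctions. Well below the threshold, its motion is explained by the nucleation theory of Büttiker and Landauer [BL]. At the threshold there is no barrier, and that theory does not apply. From simulations and scaling arguments, Kolton and Jagla predicted
$$v(f_c,T)\simeq T^{2/(6-d)}\big(\log\tfrac1T\big)^{\gamma}.\tag{1.3}$$
They obtained $\gamma=1/3$ for $d=1$ from a rough numerical fit, and left $\gamma$ undetermined for $d>1$.

Related work treats a single passage of an extended system through a bifurcation. This was done by non-rigorous methods in [IS, JC], the second of which uses large deviations, and rigorously on a torus of fixed size in [BN]. We know of no rigorous determination of the thermal rounding law for an infinite interface with short-range elasticity.

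In this paper we find that law for (1.2) in every dimension. There are three regimes.

- In **Case I**, $d=1$, the interface advances through rare droplets which cross the flat part of the potential unusually early. Relation (1.3) holds with $\gamma=2/5$.
- In **Case II**, $d=2$, rare droplets and typical fluctuations contribute at the same order. Relation (1.3) holds with $\gamma=1/2$.
- In **Case III**, $d\ge3$, typical fluctuations dominate and act as an extra force of order $T$. Relation (1.3) fails on the lattice, and (1.1) holds with $\psi=1/2$.

In Cases I and II, the hypothesis (1.1) becomes true once $T$ is replaced by $T\log\frac1T$. Random pinning potentials are not treated here.

Several of our tools come from earlier work. We subtract the Gaussian part of the solution as in [DD], and describe the translates of that part by a functional limit theorem of Strassen's type [St]. That a renormalisation constant can survive in a small-noise limit is known from [HW]. We cut the passage through a saddle-node point into three stages and use pathwise comparison with simpler equations, as is done for one degree of freedom in [BG, Section 6.1]. Small droplets grow by the mechanism of Fujita and Hayakawa [Fu, Ha], and spread as in [AW]. The balance between nucleation and growth is familiar from the kinetic Ising model [DS].

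Section 2 states the results, and Section 3 collects deterministic estimates. Section 4 studies the Gaussian part, Section 5 treats one passage in a large periodic box, and Section 6 returns to the infinite lattice.

## 2. Results

In (1.2), the $W(x)$ are independent standard Brownian motions and $\Delta u(x)=\sum_{|e|=1}[u(x+e)-u(x)]$. We use the following notation.

- $\delta=f-1$ and $g(u)=1-\cos u$.
- $P_t=e^{t\Delta}$ is the lattice heat semigroup, and $p_t(x)$ is its kernel.
- $z_t=\sqrt{2T}\int_0^tP_{t-t'}\,dW_{t'}$ is the Gaussian part of the solution.
- $C$ and $c$ are positive constants which may change from line to line. They never depend on $T$, which is taken small.

For initial data of at most linear growth, (1.2) is understood as
$$u_t=P_tu_0+z_t+\int_0^tP_{t-t'}\,[\delta+g(u_{t'})]\,dt'.\tag{2.1}$$
As $g$ is bounded and Lipschitz, there is a unique solution. Solutions driven by the same noise preserve their order, and the dynamics commutes with the addition of $2\pi$. Hence the numbers
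$$v_-(f,T)=\operatorname*{ess\,inf}\,\liminf_{t\to\infty}\frac{u_t(0)}t,\qquad v_+(f,T)=\operatorname*{ess\,sup}\,\limsup_{t\to\infty}\frac{u_t(0)}t$$
are the same for all bounded initial data. By Fatou's lemma applied to $u-z$, all limit points of $\mathbb Eu_t(0)/t$ lie between them. We do not need $v_-=v_+$, since we prove the same asymptotics for both.

The time scale $\tau$ and two constants $S$, $\sigma$ are defined by the following table.

| | $\tau$ | $S$ | $\sigma$ |
|---|---|---|---|
| $d=1$ | $(T\log\frac1T)^{-2/5}$ | $1/5$ | $0$ |
| $d=2$ | $(T\log\frac1T)^{-1/2}$ | $1/2$ | $1/(8\pi)$ |
| $d\ge3$ | $T^{-1/2}$ | $0$ | $G_d=\int_0^\infty p_t(0)\,dt$ |

For functions on $\mathbb R_+\times\mathbb R^d$, let $\mathcal KF(s)=\int_0^se^{(s-s')\Delta}F(s')\,ds'$, with the usual Laplacian. Let
$$\mathcal B=\{h\in L^2(\mathbb R_+\times\mathbb R^d):\tfrac14\|h\|_2^2\le S\}.$$

**Definition 2.1.** For $\mu\in\mathbb R$, $h\in\mathcal B$ and $M\ge1$, let $V$ be the mild solution of
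$$\partial_sV=\Delta V+\mu+\tfrac12\sigma+\tfrac12(V+\mathcal Kh)^2\tag{2.2}$$
with $V(0)\equiv-M$. Let $\theta(M,h)\in(0,\infty]$ be the first time at which $\sup_yV(s,y)=M$. We set
$$\Theta(\mu)=\sup_{M\ge1}\,\inf_{h\in\mathcal B}\theta(M,h),\qquad\Phi_d(\mu)=\frac{2\pi}{\Theta(\mu)}.$$

Thus $\Theta$ is the shortest time in which a forcing of action at most $S$ can push some part of the interface across the flat part of the potential. The budget $S$ measures the largest fluctuation to be found within distance $\tau$ of a given site. The constant $\sigma$ is the rescaled variance of typical fluctuations.

**Theorem 2.2 (Scaling law).** *In every dimension, $\Phi_d$ is finite and continuous, and*
$$\lim_{T\to0}\tau\,v_\pm(1+\mu\tau^{-2},T)=\Phi_d(\mu),$$
*locally uniformly in $\mu\in\mathbb R$.*

The proof occupies Sections 3 to 6.

To say where $\Phi_d$ vanishes, we need a constant for $d\le2$. Let $A_d$ be the best constant in $\int|\phi|^3\le A_d\|\phi\|_{H^1}^3$ on $\mathbb R^d$, and put $E_d=2/(3A_d^2)$.

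**Theorem 2.3 (The three regimes).** *One has $\Phi_d(\mu)>0$ if and only if $\mu>\mu_d$, where*
$$\mu_1=-\tfrac12\,24^{-4/5},\qquad\mu_2=-\frac1{16\pi}-\frac1{4E_2},\qquad\mu_d=-\tfrac12G_d\quad(d\ge3).$$
*In particular $\Phi_d(0)>0$, and the following hold as $T\to0$.*

- ***Case I.*** *For $d=1$, $\ v_\pm(1,T)\sim\Phi_1(0)\,(T\log\frac1T)^{2/5}$.*
- ***Case II.*** *For $d=2$, $\ v_\pm(1,T)\sim\Phi_2(0)\,(T\log\frac1T)^{1/2}$.*
- ***Case III.*** *For $d\ge3$, $\ \Phi_d(\mu)=\sqrt{(2\mu+G_d)_+}$, and $v_\pm(1,T)\sim\sqrt{G_dT}$.*

This is deduced from Theorem 2.2 in Section 3.2.

In Case I, motion on the time scale $\tau$ sets in at the force $1-\frac12(\frac1{24}T\log\frac1T)^{4/5}$, to leading order. We have no closed form for $\Phi_1(0)$ or $\Phi_2(0)$.

In Case III, the threshold is shifted by $G_dT/2$. This shift depends on the lattice, and is not seen by the dimensional analysis behind (1.3). The exponent $2/(6-d)$ might still govern a narrower window around the shifted threshold. We make no claim about that.

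## 3. Deterministic estimates

From now on we fix an integer $\bar s\ge1$, on which constants may depend. We put $\Sigma=[0,\bar s]\times\mathbb R^d$ and $p=d+2$. We shall often use
$$g(a+b)\le2g(a)+b^2,\qquad g(a)\ge a^2/3\quad\text{for }|a|\le2.\tag{3.1}$$
The first inequality holds because $\sqrt g$ is subadditive and $g(b)\le b^2/2$.

### 3.1 The heat kernel

For $\tau\ge1$, define the rescaled kernel
$$k^\tau_s(y,y')=\tau^{d/2}p_{\tau s}\big(\lfloor\sqrt\tau y\rfloor-\lfloor\sqrt\tau y'\rfloor\big).$$
Let $\mathcal K^\tau$ be the corresponding analogue of $\mathcal K$. We write $k^\infty$ for the Gaussian kernel, so that $\mathcal K^\infty=\mathcal K$. Standard random walk estimates give, for $s\le\bar s$,
$$k^\tau_s\le C(s^{-1}\wedge\tau)^{d/2},\qquad\int k^\tau_s(y,y')\,e^{\lambda|y-y'|}\,dy'\le C_\lambda.\tag{3.2}$$
By the local limit theorem, $k^\tau\to k^\infty$ locally uniformly in $\{s>0\}$.

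Let $\|F\|_{q,*}$ be the supremum over $j\in\mathbb Z^d$ of the $L^q$ norms of $F$ on the cells $[0,\bar s]\times(j+[0,1]^d)$. The symbol $\rightharpoonup$ denotes weak convergence on bounded sets.

**Lemma 3.1.**

(a) *If $F$ vanishes outside a time interval of length $\ell$, then $|\mathcal K^\tau F|\le C\sqrt\ell\,\|F\|_{p,*}$.*

(b) *If $\tau_n\to\infty$, $\sup_n\|F_n\|_{p,*}<\infty$ and $F_n\rightharpoonup F$, then $\mathcal K^{\tau_n}F_n\to\mathcal KF$ locally uniformly.*

(c) *The squared norm of $\mathcal K^\tau:L^2(\Sigma)\to L^{2p}(\Sigma)$ is at most $C$ for $d\le2$, and at most $C\tau^{(d/2-1)(1-1/p)}$ for $d\ge3$.*

(d) *For bounded $Q\subset\Sigma$, the operator $1_Q\mathcal K$ is compact on $L^2(\Sigma)$, and $1_Q\mathcal K^\tau$ converges to it in norm.*

*Proof.* Let $p'$ be conjugate to $p$. By (3.2), the $L^{p'}(\mathbb R^d)$ norm of $k^\tau_s(y,\cdot)e^{2|y-\cdot|}$ is at most $Cs^{-d/2p}$. Its space-time $L^{p'}$ norm over a time interval of length $\ell$ is therefore at most $C\ell^{1-(d+2)/2p}=C\sqrt\ell$. Hölder's inequality gives (a).

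Let $(s_n,y_n)\to(s,y)$. The same bound and the local limit theorem show that $1_{\{s'<s_n\}}k^{\tau_n}_{s_n-s'}(y_n,y')e^{|y'|}$ converges strongly in $L^{p'}(\Sigma)$. Since $F_ne^{-|y'|}$ converges weakly in $L^p(\Sigma)$, (b) follows.

For (c), use Young's inequality with the $L^a$ norm of the kernel, where $1/a=1/2+1/(2p)$, so that $a<2$. We have $\int(k_s^\tau)^a\,dy'\le C(s^{-1}\wedge\tau)^{d(a-1)/2}$. For $d\le2$ this is integrable in $s$, uniformly in $\tau$. For $d\ge3$, use $(s^{-1}\wedge\tau)^{d/2}\le\tau^{d/2-1}/s$.

For (d), time lags below $\ell$ contribute an operator of norm at most $\ell$. The remaining part converges in Hilbert–Schmidt norm. ∎

### 3.2 The control problem

For $h\in\mathcal B$ we have $\|(\mathcal Kh)^2\|_{p,*}\le C$. This follows from Lemma 3.1(c) if $d\le2$, while $h=0$ if $d\ge3$. By Lemma 3.1(a) and the contraction principle, (2.2) has a unique bounded local solution, on a time interval which is uniform in $h$. In particular $\Theta>0$.

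The solution depends continuously on $h$, and is monotone in $\mu$ and in the initial value. Since $V\ge\inf V(0)-|\mu|s$, it exists until its supremum tends to $+\infty$.

**Lemma 3.2.** *There is $r=r(d)>0$ with the following property. Fix $\mu$ and $K>0$, and let $M$ be large. Suppose that $h\in\mathcal B$, and that the supremum of the solution of (2.2) started from $-K$ first reaches $M$ at a time $s_0\le\bar s$. Then $V(s_0,\cdot)\ge M/2$ on some ball of radius $2r/\sqrt M$.*

*Proof.* For large $M$ we have $|V|\le M$ up to time $s_0$. The source term in (2.2) then lies between $-C$ and $C+M^2+(\mathcal Kh)^2$.

Put $\ell=1/(16M)$. By Lemma 3.1(a), a time interval of length at most $\ell$ contributes between $-1$ and $M/8$ to Duhamel's formula. Hence $s_0>\ell$, and $U=e^{\ell\Delta}V(s_0-\ell)$ satisfies $\sup U\ge7M/8$ and $V(s_0)\ge U-1$. The claim follows from $|\nabla U|\le CM/\sqrt\ell=4CM^{3/2}$. ∎

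*Proof of Theorem 2.3, given Theorem 2.2.* Put $m=\mu+\sigma/2$. For $d\ge3$, (2.2) reduces to $V'=m+V^2/2$. Thus $\Theta=\pi\sqrt{2/m}$ if $m>0$, and $\Theta=\infty$ otherwise.

Let $d\le2$. For $k>0$, define
$$\|\phi\|_{(k)}^2=\int\big(|\nabla\phi|^2+k\phi^2\big),\qquad\mathcal E(\phi)=\tfrac12\|\phi\|_{(k)}^2-\tfrac16\int\phi^3.$$
It is classical that the best constant $A$ in $\int\phi^3\le A\|\phi\|_{(k)}^3$ is attained by a smooth, positive, exponentially decaying solution $\phi_*$ of $\mathcal E'(\phi_*)=0$ (see [We] for $d=2$). Then $\|\phi_*\|_{(k)}=2/A$, and by scaling
$$E_*:=\mathcal E(\phi_*)=\frac2{3A^2}=E_d\,k^{3-d/2}.$$
Moreover $\mathcal E\ge E_*$ on the sphere $\|\phi\|_{(k)}=2/A$.

For $d=1$ we have $\phi_*=3k\cosh^{-2}(\sqrt k\,y/2)$, which gives $E_1=24/5$. In both dimensions, $\mu_d$ is the value of $\mu$ for which $m=-k^2/2$ and $E_*=S$.

If $m=-k^2/2$ and $V(0)=-k$, then $\phi=V+k+\mathcal Kh$ solves
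$$\partial_s\phi=-\mathcal E'(\phi)+h,\qquad\phi(0)=0.\tag{3.3}$$
This equation is locally well posed in $H^1$, and
$$\frac d{ds}\mathcal E(\phi)=-\|\partial_s\phi\|_2^2+\langle h,\partial_s\phi\rangle\le\tfrac14\|h(s)\|_2^2.$$

*The case $\mu<\mu_d$.* Write $m=-k^2/2$, so that $E_*>S$. For $h\in\mathcal B$, the solution of (3.3) never reaches the sphere, and is therefore bounded in $H^1$. It follows that $V=-k+\mathcal K(\phi^2/2-k\phi)$ is bounded on bounded time intervals, uniformly in $h$. This solution dominates those started from $-M\le-k$. Hence $\Theta=\infty$. By continuity, $\Phi_d(\mu_d)=0$ as well.

*The case $\mu>\mu_d$.* Choose $k$ with $-k^2/2<m$ and $E_*<S$. With $h=0$, the solution started from $-M$ exceeds $-k$ after a time bounded uniformly in $M$. By comparison, it suffices to find $h\in\mathcal B$ for which the function $V$ associated with (3.3) becomes unbounded in finite time. We use the potential well method [PS, Lev].

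Let $\eta>0$ be small. The unforced flow started from $(1-\eta)\phi_*$ has energy below $E_*$, so it stays strictly inside the sphere. There $\frac d{ds}\|\phi\|_2^2\le-c\|\phi\|_{(k)}^2$. Thus $\|\phi\|_{(k)}^2+\|\mathcal E'(\phi)\|_2^2$ is integrable in time, and the trajectory contains states arbitrarily small in $H^2$.

We build a path as follows. Go linearly, in unit time, from $0$ to such a state. Follow the trajectory backwards to $(1-\eta)\phi_*$. Go linearly, in unit time, to $(1+\eta)\phi_*$, and then follow the unforced flow. The corresponding control $h=\partial_s\phi+\mathcal E'(\phi)$ is bounded. The reversed trajectory contributes at most $E_*$ to $\frac14\|h\|_2^2$, and the two linear pieces contribute arbitrarily little. So we may assume $h\in\mathcal B$.

Suppose that $V$ is bounded on all bounded time intervals. Then so is $\phi$, and the last piece is a global $H^1$ solution. Its energy is below $E_*$, so it stays outside the sphere. Reset time to zero at its start, and put $J(s)=\int_0^s\|\phi\|_2^2$. Then
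$$J''=\|\phi\|_{(k)}^2-6\mathcal E(\phi)\ge6\big(E_*-\mathcal E(\phi)\big)\ge c+6\int_0^s\|\partial_s\phi\|_2^2.$$
Hence $J'\to\infty$, and $JJ''\ge\frac32(J'-J'(0))^2$ by the Cauchy–Schwarz inequality. So $J^{-1/4}$ is eventually positive, strictly decreasing and concave, which is impossible. Therefore $\Theta<\infty$. ∎

### 3.3 Growth of a small droplet

Consider bounded solutions of the lattice equation
$$\partial_t\varphi=\Delta\varphi+\tfrac18g(\varphi).\tag{3.4}$$

**Lemma 3.3.** *For each $r>0$ there is $C_*$ such that the following holds for all small $a>0$.*

(a) *If $d\le2$ and $\varphi_0\ge a1_{\{|x|\le r/\sqrt a\}}$, then $\varphi_t(x)\ge2\pi-\frac12$ whenever $t\ge C_*(1/a+|x|)$.*

(b) *In any dimension, if $\varphi_0\ge a$, then $\varphi_t\ge2\pi-\frac12$ whenever $t\ge C_*/a$.*

*Proof.* Part (b) follows by comparison with $y'=g(y)/8$. For (a), we say that $\varphi\ge0$ contains an $(a,R)$-*droplet* if $\varphi\ge a$ on $\{|x|\le R/\sqrt a\}$.

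*Step 1: large droplets spread.* Take a smooth nondecreasing function $F$ with $F(\zeta)=e^\zeta$ for $\zeta\le0$ and $F(\zeta)=2\pi-\frac14$ for $\zeta\ge2$. Set
$$\underline\varphi=F(\zeta)-\tfrac14,\qquad\zeta=3+\lambda(R_1-|x|)+\tfrac12\lambda^2t.$$
Where $\zeta\ge-\lambda$, we have $\underline\varphi\in[\frac12,2\pi-\frac12]$ and $|\partial_t\underline\varphi|+|\Delta\underline\varphi|\le C\lambda\le g(\underline\varphi)/8$, provided $\lambda$ is small. Where $\zeta<-\lambda$, we have $|x|\ge R_1$ and
$$\Delta\underline\varphi\ge(\lambda^2-C\lambda/R_1)e^\zeta\ge\partial_t\underline\varphi,$$
provided $R_1$ is large. So $\underline\varphi$ is a subsolution of (3.4).

Initially it is at most $2\pi-\frac12$, and it is negative for $|x|\ge R_2:=R_1+5/\lambda$. At time $t$ it equals $2\pi-\frac12$ for $|x|\le\lambda t/2$.

As $R\to\infty$, the solution started from $\frac121_{\{|x|\le R\}}$ converges pointwise to the homogeneous solution started from $\frac12$. For large $R$, it therefore exceeds $2\pi-\frac12$ on $\{|x|\le R_2\}$ at some fixed time. It remains to produce, in time $C/a$, an $(a',R)$-droplet with $a'\in[\frac12,1]$.

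*Step 2: wide droplets double in height.* For $\varphi_0\ge0$, put
$$\underline\varphi_t=P_t\varphi_0+\frac1{24}\int_0^tP_{t-t'}(P_{t'}\varphi_0)^2\,dt'.\tag{3.5}$$
By (3.1), this is a subsolution as long as it is at most $2$. By Jensen's inequality, $\underline\varphi_t\ge P_t\varphi_0+\frac t{24}(P_t\varphi_0)^2$.

Take $\varphi_0=a1_{\{|x|\le R/\sqrt a\}}$ with $a\le\frac12$, and $t=48/a$. Then $\underline\varphi\le3a$ up to time $t$. For $|x|\le R/\sqrt{2a}$, Chebyshev's inequality gives $P_t\varphi_0(x)\ge a(1-C/R^2)\ge\frac45a$ if $R$ is large. Hence $\underline\varphi_t(x)\ge2a$ there.

So an $(a,R)$-droplet becomes a $(2a,R)$-droplet in time $48/a$. By iteration, it reaches a height in $[\frac12,1]$ within time $96/a$. We now fix $R$.

*Step 3: narrow droplets become wide.* Use (3.5) with $\varphi_0=a1_{\{|x|\le r/\sqrt a\}}$ and $t=B/a$. Here $B$ is a large constant, and $a$ is so small that $a(1+B/24)\le2$. Recall that $p_t(x)\ge ct^{-d/2}$ for $t\ge1$ and $|x|\le3\sqrt t$. Therefore
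$$P_{t'}\varphi_0(x)\ge c\,r^da^{1-d/2}\,t'^{-d/2}\qquad\text{for }t'\ge r^2/a,\ |x|\le\sqrt{t'}.$$
Let $|x|\le\sqrt t$. For $d=1$, the first term of (3.5) gives $t\underline\varphi_t(x)\ge cr\sqrt B$. For $d=2$, the second term gives
$$t\underline\varphi_t(x)\ge c\int_{r^2/a}^{t/2}\frac{r^4}{t'}\,dt'=cr^4\log\frac B{2r^2}.$$
For large $B$, both bounds exceed $R^2$. So $\varphi_t$ contains an $(R^2a/B,R)$-droplet, and Step 2 applies. ∎

## 4. The Gaussian part in a large box

In this section and the next we work in a periodic box. Let $L=\lceil\tau\log\tau\rceil$ and $\Lambda=[-L,2L)^d\cap\mathbb Z^d$. The Brownian motions $W(x)$, $x\in\Lambda$, are extended periodically to $\mathbb Z^d$. Define
$$Z^x(s,y)=\tau\,z_{\tau s}\big(x+\lfloor\sqrt\tau y\rfloor\big),\qquad Z=Z^0,\qquad\varepsilon=T\tau^{3-d/2}.$$
Thus $\varepsilon=1/\log\frac1T$ for $d\le2$, and $\varepsilon=\tau^{1-d/2}$ for $d\ge3$.

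By Brownian scaling, $Z^x=\sqrt{2\varepsilon}\,\mathcal K^\tau\xi^x$. Here the $\xi^x$ are translates of a space-time white noise with spatial period $3L/\sqrt\tau$. We have $\sum_{|x|\ge L}p_t(x)\le e^{-cL}$ for $t\le2\bar s\tau$. So periodic images change the kernel by less than any power of $\tau$. On bounded sets, Lemma 3.1(c) and (d) therefore apply also to $\mathcal K^\tau$ acting on $L^2$ of one period.

### 4.1 Uniform bounds

Put $\Xi=\|Z\|_{2p,*}$, and let $z^*$ be the supremum of $|z_t(x)|$ over $t\le\bar s\tau$ and $|x|_\infty\le3L$.

**Lemma 4.1.**

(a) *$\mathbb EZ(s,y)^2$ is bounded, and tends to $\sigma$ for each $s>0$.*

(b) *There is $C_0$ such that $\mathbb P\{\Xi>C_0+b\}\le e^{-c(1+b^2)\log\tau}$ for all $b\ge0$.*

(c) *$\mathbb P\{z^*>b\}\le e^{-c\tau^2b^2}$ for $b\ge\tau^{-1/2}$. This holds for the non-periodic noise as well.*

*Proof.* Up to a negligible error, $\mathbb EZ(s,y)^2=\tau^2T\int_0^{2\tau s}p_t(0)\,dt$. For $d=1$ this is $O(\varepsilon)$. For $d=2$ it is asymptotic to $\varepsilon\log\tau/(4\pi)$, which tends to $1/(8\pi)$. For $d\ge3$ it tends to $G_d$. This proves (a).

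By (a), the $L^{2p}$ norm of $Z$ on one cell has bounded mean. We use the Gaussian concentration inequality [Led]: a function of white noise which is $D$-Lipschitz in the $L^2$ directions deviates from its mean by more than $b$ with probability at most $2e^{-b^2/2D^2}$. By Lemma 3.1(c), here $D^2\le C\varepsilon$ for $d\le2$, and $D^2\le C\varepsilon^{1/p}$ for $d\ge3$. In both cases $D^2\le C/\log\tau$. A period is covered by at most $\tau^C$ cells, and a union bound gives (b).

Finally, $\mathbb Ez_t(x)^2\le C\tau^{-2}$, and the Fourier representation gives $\mathbb E(z_t(x)-z_{t'}(x))^2\le CT|t-t'|$. Since $T\le\tau^{-2}$, Dudley's entropy bound yields $\mathbb Ez^*\le C\sqrt{\log\tau}/\tau$. Concentration gives (c). ∎

### 4.2 The local shapes of the noise

Let $\Gamma=\Lambda\cap\lfloor\sqrt\tau\rfloor\mathbb Z^d$. The constant $S$ was chosen so that
$$\varepsilon\log|\Gamma|\sim\tfrac d2\,\varepsilon\log\tau\to S.\tag{4.1}$$
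We say that a sequence of functions $Z_n$, bounded in $\|\cdot\|_{2p,*}$, has *shape* $h$ if
$$Z_n\rightharpoonup\mathcal Kh\quad\text{and}\quad Z_n^2\rightharpoonup(\mathcal Kh)^2+\sigma.$$

**Proposition 4.2.** *If $d\le2$, fix $h_0$ with $\frac14\|h_0\|_2^2<S$. There exist $\kappa<1$ and events $\Omega_T$, with $\mathbb P(\Omega_T)\to1$, on which $\Xi\le C_0$ and $z^*\le\tau^{-1/2}$. Moreover, the following holds for all sequences $T_n\to0$ and $\omega_n\in\Omega_{T_n}$.*

(a) *For any $x_n\in\Gamma$, a subsequence of $Z^{x_n}(\omega_n)$ has a shape $h\in\mathcal B$.*

(b) *If $d\le2$, then for any $x_n'\in\Lambda$ there are $x_n\in\Gamma$, with $|x_n-x_n'|\le\tau_n^\kappa$, such that $Z^{x_n}(\omega_n)$ has shape $h_0$.*

*Proof.* We list countably many conditions, each of which holds with probability tending to one. Below, $\eta$ ranges over $\{1,\frac12,\frac13,\dots\}$, and $e_1,e_2,\dots$ are the rational linear combinations of indicators of dyadic cubes in $\Sigma$.

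Suppose that $X_x$, $x\in\Gamma$, are centred sub-Gaussian variables with variance proxy $2\varepsilon(b^2+o(1))$. By (4.1) and a union bound, with probability tending to one,
$$\max_{x\in\Gamma}|X_x|\le2b\sqrt S+\eta.\tag{4.2}$$

*Linear functionals.* By Lemma 3.1(d) and (4.2), we may impose
$$\max_{x\in\Gamma}|\langle Z^x,e_i\rangle|\le2\sqrt S\,\|\mathcal K^*e_i\|_2+\eta.\tag{4.3}$$

*Squares.* Let $Q$ be a dyadic cube, and let $\Pi$ be the averaging projection associated with a dyadic partition of $Q$. Put $b_\Pi=\|(1-\Pi)1_Q\mathcal K\|$. By compactness, $b_\Pi\to0$ as the partition is refined.

For fixed $\Pi$ we have $\mathbb E\|\Pi Z^x\|_{L^2(Q)}^2=O(\varepsilon)$. Lemma 4.1(a) then gives $\mathbb E\|(1-\Pi)Z^x\|^2_{L^2(Q)}\to\sigma|Q|$. The norm $\|(1-\Pi)Z^x\|_{L^2(Q)}$ concentrates with variance proxy $2\varepsilon(b_\Pi^2+o(1))$. In particular, its mean tends to $\sqrt{\sigma|Q|}$. So we may impose
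$$\max_{x\in\Gamma}\Big|\|(1-\Pi)Z^x\|_{L^2(Q)}-\sqrt{\sigma|Q|}\Big|\le2b_\Pi\sqrt S+\eta.\tag{4.4}$$

*Occurrence of $h_0$, for $d\le2$.* Choose $\kappa<1$ with $(2\kappa-1)S>\frac14\|h_0\|_2^2$. Fix $j$, and choose compactly supported $\tilde e_i$ with $\|\tilde e_i-\mathcal K^*e_i\|_2\le\eta$ for $i\le j$. Put $X^x_i=\sqrt{2\varepsilon}\langle\xi^x,\tilde e_i\rangle$. By (4.2), with probability tending to one, $|\langle Z^x,e_i\rangle-X_i^x|\le C\eta$ for all $x\in\Gamma$ and $i\le j$.

The Cameron–Martin formula and symmetry give, for small $T$,
$$\mathbb P\big\{|X_i^x-\langle h_0,\tilde e_i\rangle|\le\eta\text{ for all }i\le j\big\}\ge\tfrac12e^{-\|h_0\|_2^2/4\varepsilon}.$$
Within distance $\tau^\kappa$ of any site of $\Lambda$, there are $c\tau^{(\kappa-1/2)d}=e^{((2\kappa-1)S+o(1))/\varepsilon}$ points of $\Gamma$ for which these events are independent. They all fail with probability at most $\exp(-\tau^c)$. So we may impose that each site of $\Lambda$ lies within distance $\tau^\kappa$ of some $x\in\Gamma$ with
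$$|\langle Z^x-\mathcal Kh_0,e_i\rangle|\le C\eta\quad\text{for all }i\le j.\tag{4.5}$$

*Conclusion.* Enumerate the conditions (4.3)–(4.5). Let $\Omega_T$ be the event that $\Xi\le C_0$, $z^*\le\tau^{-1/2}$ and the first $N(T)$ conditions hold. If $N(T)\to\infty$ slowly enough, then $\mathbb P(\Omega_T)\to1$.

In (a), pass to a subsequence with a weak limit $\zeta$. By (4.3), $|\langle\zeta,e_i\rangle|\le2\sqrt S\|\mathcal K^*e_i\|_2$ for all $i$. The Riesz representation theorem gives $\zeta=\mathcal Kh$ with $h\in\mathcal B$. Next, write
$$\int_Q(Z^{x_n})^2=\|\Pi Z^{x_n}\|_{L^2(Q)}^2+\|(1-\Pi)Z^{x_n}\|_{L^2(Q)}^2.$$
Let $n\to\infty$, use (4.4), and then refine $\Pi$. The limit is $\int_Q(\zeta^2+\sigma)$, which proves (a).

For (b), choose $x_n$ from (4.5), with $j\to\infty$ and $\eta\to0$ slowly. The squares converge by the same argument. ∎

## 5. One passage in a large box

From now on, $\delta=\delta(T)$ satisfies $\tau^2\delta\to\mu$. The noise is still periodic.

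### 5.1 The limiting equation

Fix $K,M>0$ and $s_1\in[0,\bar s)$. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ below $M+1$ and to $0$ above $M+2$. Define $Y^x$ and $\hat V$ by
$$Y^x=-K+\mathcal K^\tau\Big[1_{\{s\ge s_1\}}\Big(\tau^2\delta+\chi(Y^x)\,\tau^2g\big((Y^x+Z^x)/\tau\big)\Big)\Big],\tag{5.1}$$
$$\hat V=-K+\mathcal K\Big[1_{\{s\ge s_1\}}\Big(\mu+\tfrac12\chi(\hat V)\big((\hat V+\mathcal Kh)^2+\sigma\big)\Big)\Big].\tag{5.2}$$
As in Section 3.2, (5.2) has a unique bounded solution, which depends continuously on $h$. The functions $Y^x$ are translates of $Y=Y^0$.

In the rescaled variables, $\tau(u-z)$ satisfies the differential form of (5.1) with $\chi\equiv1$. Since $g\ge0$, it dominates $Y$ after time $s_1$ if it is at least $-K$ at that time. If it equals $-K$ at time $s_1$, it coincides with $Y$ as long as $\sup Y\le M+1$.

**Lemma 5.1.** *If $T_n\to0$ and $Z^{x_n}$ has shape $h\in\mathcal B$, then $Y^{x_n}\to\hat V$ locally uniformly.*

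*Proof.* We have $Y^{x_n}\ge-C$. Because of the cut-off, the source term in (5.1) is then bounded by $C(1+(Z^{x_n})^2)$, and hence bounded in $\|\cdot\|_{p,*}$. By weak compactness and Lemma 3.1, every subsequence of $Y^{x_n}$ has a further subsequence converging locally uniformly to a bounded function.

Since $|\tau^2g(b/\tau)-b^2/2|\le b^4/(24\tau^2)$ and $2p\ge4$, we may replace the nonlinearity by $\frac12(Y^{x_n}+Z^{x_n})^2$, with an error tending to zero in $L^1_{\rm loc}$. Expanding the square shows that the limit solves (5.2). Uniqueness concludes the proof. ∎

### 5.2 The passage time

Let $u$ be the periodic solution with $u_0\equiv-1$. Let $\rho$ solve $\partial_t\rho=\Delta\rho+z^2/2$ with $\rho_0=0$. In the rescaled variables, $\tau\rho=\frac12\mathcal K^\tau(Z^2)$. Lemma 3.1(a) therefore gives
$$0\le\rho_t\le C\,\Xi^2/\tau\qquad\text{for }t\le\bar s\tau.\tag{5.3}$$

**Proposition 5.2.** *Let $0<s\le\bar s$. With probability tending to one,*

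(a) *$\max_xu_{s\tau}(x)\le1$ if $s<\Theta(\mu)$;*

(b) *$\min_xu_{s\tau}(x)\ge2\pi-\frac34$ if $s>\Theta(\mu)$.*

*Proof.* (a) Choose $M$ with $\theta(M,h)>s$ for all $h\in\mathcal B$. By comparison, we may raise the initial value to $-M/\tau$. Take $K=M$ and $s_1=0$ in (5.1).

We claim that for small $T$, on $\Omega_T$, we have $Y\le M+1$ up to time $s$. Otherwise the bound fails along some sequence $T_n\to0$, at points whose rescaled distance from some $x_n\in\Gamma$ is bounded. By Proposition 4.2(a) and Lemma 5.1, there is then $h\in\mathcal B$ for which $\hat V$ reaches $M+1$ by time $s$. But $\hat V$ solves (2.2) until its supremum reaches $M$. This contradicts the choice of $M$.

The claim gives $u_{s\tau}\le(M+1)/\tau+z^*\le1$.

(b) Put $\eta=(s-\Theta)/4$ and $q=u-z+\rho$. We work on $\Omega_T$. The function $h_0$ is chosen below, and the constants introduced before it depend on $\Omega_T$ only through $C_0$.

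By (5.3), $\rho\le C_1/\tau$. Two applications of (3.1) give
$$g(u)+\tfrac12z^2\ge\tfrac12g(u-z)\ge\tfrac14g(q)-\tfrac14\rho^2.$$
Therefore, for some $C_2>0$,
$$\partial_tq\ge\Delta q+\tfrac14g(q)-C_2\tau^{-2}.\tag{5.4}$$

*Entry.* By (3.1), the function $-12/(t+12)-\sqrt{12C_2}/\tau$ is a subsolution for (5.4). It starts below $q_0=-1$. Hence, with $K=12/\eta+\sqrt{12C_2}+C_1$,
$$q_t\ge u_t-z_t\ge-K/\tau\qquad\text{for }\eta\tau\le t\le\bar s\tau.\tag{5.5}$$

We now fix the remaining constants. Let $b$ solve
$$b'=b^2/8+C_2\tau^{-2},\qquad b(0)=K/\tau.$$
There is $\eta'\in(0,\eta)$, independent of $T$, such that $b\le2K/\tau$ on $[0,\eta'\tau]$. Take $r$ from Lemma 3.2 and the corresponding $C_*$ from Lemma 3.3. Choose $M\ge\max(1,K,8C_*/\eta')$ large enough for Lemma 3.2 to apply.

*Crossing.* By the definition of $\Theta$, some $h\in\mathcal B$ has $\theta(M,h)<\Theta+\eta$. Since $K\le M$, the supremum of the solution of (2.2) started from $-K$ first reaches $M$ at a time $s_0<\Theta+\eta$. Put
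$$s_1=\eta,\qquad t_1=(\eta+s_0)\tau,\qquad a=M/(4\tau).$$

Suppose $d\le2$. Translate $h$ so that the ball in Lemma 3.2 is centred at the origin. Let $h_0=\vartheta\,h(\cdot-\eta,\cdot)$, extended by zero before time $\eta$, where $\vartheta<1$. Then $\frac14\|h_0\|_2^2<S$. If $\vartheta$ is close to $1$, the solution of (5.2) with control $h_0$ is at least $M/3$ on that ball at time $\eta+s_0$.

We claim that for small $T$, on $\Omega_T$, every site lies within distance $\tau^\kappa$ of a site $x_0$ such that
$$q_{t_1}(x)\ge a\qquad\text{for }|x-x_0|\le r/\sqrt a.\tag{5.6}$$
Indeed, $\tau q\ge\tau(u-z)\ge Y$ by (5.5). A sequence of counterexamples would thus contradict Proposition 4.2(b) and Lemma 5.1.

For $d\ge3$, the only possible shape is $h=0$, and $\hat V(\eta+s_0,\cdot)\equiv M$. The same argument, with Proposition 4.2(a), gives $q_{t_1}\ge a$ at all sites.

*Exit.* Put $\hat q_t=q_{t_1+t}+b(t)$ for $t\le\eta'\tau$. By (5.4) and (3.1),
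$$\partial_t\hat q\ge\Delta\hat q+\tfrac14g(q)+\tfrac18b^2\ge\Delta\hat q+\tfrac18g(\hat q).$$
By (5.5), $\hat q_0\ge0$. For small $T$ we have $C_*(1/a+\tau^\kappa)\le\eta'\tau$. So Lemma 3.3 gives $\hat q_{\eta'\tau}\ge2\pi-\frac12$ everywhere.

Thus $q\ge2\pi-\frac35$ at time $t_1+\eta'\tau<s\tau$. This constant is a subsolution for (5.4), so the bound persists until time $s\tau$. Since $|u-q|\le z^*+C_1/\tau\to0$, the proof is complete. ∎

### 5.3 Exceptional passages

We also need a bound which holds outside $\Omega_T$.

**Lemma 5.3.** *Almost surely, $|u_t(x)|\le C(1+\Xi^2)+z^*$ for all $x$ and all $t\le\bar s\tau$.*

*Proof.* Since $g\ge0$, we have $u-z\ge-1-|\delta|t$, which gives the lower bound.

For the upper bound, put $w=u-z-2\rho$ and $\alpha^2=\tau^{-2}+|\delta|+8\sup\rho^2$. By (5.3), $\alpha\le C(1+\Xi^2)/\tau$. Two applications of (3.1) give
$$\partial_tw\le\Delta w+4g(w)+\alpha^2.$$
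A solution of $y'=4g(y)+\alpha^2$ advances by $2\pi$ in time $2\pi/(\alpha\sqrt{8+\alpha^2})$. If $\alpha\le1$, it follows that $w_t\le2\pi+3\alpha t$. If $\alpha>1$, the same bound follows from $w_t\le u_t-z_t\le3t$. As $2\rho\le\alpha$, the lemma follows. ∎

## 6. The infinite lattice

We return to independent noise on $\mathbb Z^d$. Exceptional boxes are now present at all times. We show that they do not affect the velocity to leading order.

### 6.1 Localisation

Fix $s>0$, take $\bar s\ge s$, and put $t_*=s\tau$. For $j\in\mathbb Z^d$, let
$$B_j=\big(Lj+[0,L)^d\big)\cap\mathbb Z^d,\qquad c_j=(|j|_\infty-1)_+.$$
Let $u^\pm$ solve (1.2) with initial value $-1\pm2\pi c_j$ on $B_j$. Both initial values equal $-1$ on $\Lambda$. Let $D^\pm$ be the smallest non-negative integers such that
$$\max_{B_0}u^+_{t_*}\le-1+2\pi(1+D^+),\qquad\min_{B_0}u^-_{t_*}\ge-1+2\pi(1-D^-).$$

**Proposition 6.1.** *Fix $\lambda>0$. As $T\to0$, we have $\mathbb Ee^{\lambda D^+}\to1$ if $s<\Theta(\mu)$, and $\mathbb Ee^{\lambda D^-}\to1$ if $s>\Theta(\mu)$.*

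*Proof.* Let $\tilde u$ be the periodic solution of Section 5.2, built from the Brownian motions in $\Lambda$. On $\Lambda$, the difference $w=|u^\pm-\tilde u|$ vanishes initially and satisfies $\partial_tw\le\Delta w+w$.

Let $w^*$ be its supremum on the outer boundary of $\Lambda$, up to time $t_*$. By (2.1), $w^*\le C\tau+z^*+\tilde z^*$, where $\tilde z^*$ refers to the periodic noise. We compare $w$ with the supersolution
$$w^*e^{3t}\sum_{i=1}^d\big(e^{x_i-2L}+e^{-L-1-x_i}\big).$$
This gives $\max_{B_0}w_{t_*}\le2d\,w^*e^{3t_*-L}\le w^*e^{-L/2}$.

Proposition 5.2 and Lemma 4.1(c) now show that $\mathbb P\{D^\pm>0\}\to0$ in the respective cases. Lemma 5.3 gives
$$D^\pm\le C(1+\Xi^2+z^*+\tilde z^*).$$
By Lemma 4.1, $\mathbb Ee^{2\lambda D^\pm}$ stays bounded as $T\to0$, for each fixed $\lambda$. The Cauchy–Schwarz inequality concludes the proof. ∎

### 6.2 The velocity

*Proof of Theorem 2.2.* Start (1.2) from $u_0\equiv-1$, and let $0<s<\Theta(\mu)$. Let $H_n(i)$ be the smallest integer such that $u_{nt_*}\le-1+2\pi H_n(i)$ on $B_i$.

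The configuration $u_{nt_*}$ grows sublinearly in space, so $k=\sup_j[H_n(j)-c_{j-i}]$ is a finite integer. The configuration lies below $2\pi k+u_0^+(\cdot-Li)$. By comparison,
$$H_{n+1}(i)\le1+D^+_{n,i}+\sup_j\big[H_n(j)-c_{j-i}\big].\tag{6.1}$$
Here $D^+_{n,i}$ is the copy of $D^+$ built from the noise shifted by $nt_*$ in time and by $Li$ in space. It is independent of the history up to time $nt_*$.

Fix $\lambda\ge1$, and take $T$ so small that $\mathbb Ee^{\lambda D^+}\le2$. Put $C_d=2\sum_je^{-c_j}$, which depends only on $d$. Exponentiate (6.1) and bound the supremum by a sum. By induction,
$$\mathbb Ee^{\lambda H_n(i)}\le(C_de^\lambda)^n.$$
Markov's inequality and the Borel–Cantelli lemma give, almost surely,
$$\limsup_{n\to\infty}H_n(0)/n\le1+\lambda^{-1}\log C_d.$$

It suffices to consider the times $nt_*$. Indeed, $z_t(0)/t\to0$ almost surely, by the increment bound in the proof of Lemma 4.1. Also, (2.1) and $\|\Delta P_t\|_{\infty\to\infty}\le Ct^{-1/2}$ give $|\partial_t(u-z)|\le C(1+\sqrt t)$. We conclude that
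$$\tau v_+\le\frac{2\pi}s\Big(1+\frac{\log C_d}\lambda\Big).$$
Let $T\to0$, then $\lambda\to\infty$, and then $s\uparrow\Theta(\mu)$. This gives $\limsup\tau v_+\le\Phi_d(\mu)$.

If $\Theta(\mu)=\infty$, the matching lower bound follows from $v_-\ge-|\delta|$. Otherwise take $s>\Theta(\mu)$. Let $H'_n(i)$ be the largest integer such that $u_{nt_*}\ge-1+2\pi H'_n(i)$ on $B_i$. Comparison with $u^-$ gives
$$H'_{n+1}(i)\ge1-D^-_{n,i}+\inf_j\big[H'_n(j)+c_{j-i}\big].$$
As before, $\mathbb Ee^{-\lambda H'_n(i)}\le(C_de^{-\lambda})^n$, and so
$$\tau v_-\ge\frac{2\pi}s\Big(1-\frac{\log C_d}\lambda\Big).$$
Taking the same limits, now with $s\downarrow\Theta(\mu)$, gives $\liminf\tau v_-\ge\Phi_d(\mu)$.

We have shown that $\tau v_\pm(1+\delta,T)\to\Phi_d(\mu)$ whenever $T\to0$ and $\tau^2\delta\to\mu$. Convergence along all such sequences implies that $\Phi_d$ is continuous and that the convergence is locally uniform. Finally, $\Phi_d$ is finite because $\Theta>0$. ∎
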